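\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\sectionfont{\centering}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lcm}{\operatorname{lcm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\textsc{On monogenity and minimal index\\ of pure number fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\large\textsc{Abstract}}\end{center}
Let $K=\Q(\sqrt[n]{a})$ have degree $n$, where $n$ is not a prime power. We prove that for all squarefree $a$ outside an explicit finite set, $K$ has a power integral basis if and only if $\Z[\sqrt[n]{a}]$ is its ring of integers. In general degree this was known only outside a set of density zero. We also show that $\sqrt[n]{a}$ has the least index among all algebraic integers generating $K$ when $a$ is squarefree and $|a|$ is large. Both results hold for $n=p^s$ unless $a^{p-1}\equiv1 \pmod{p^{s+1}}$; that case is settled only in part. For radicands which need not be squarefree we obtain explicit congruences necessary for monogenity. Under a condition at the primes dividing $n$, we deduce that there are $X^{1/(n-1)+o(1)}$ monogenic pure fields of degree $n$ with absolute discriminant at most $X$.

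\section{\textsc{Introduction and Statement of Results}}

Let $K$ be a number field with ring of integers $A_K$ and discriminant $d_K$. If $\alpha\in A_K$ generates $K$, its index is $I(\alpha)=[A_K:\Z[\alpha]]$. The least value of $I(\alpha)$ is the minimal index of $K$, and $K$ is called monogenic when this value is $1$. Hasse asked for a characterization of monogenic fields, and pure fields $\Q(\sqrt[n]{a})$ have been a standard test case for his question (see the survey \cite{Gaal}). Jakhar, Khanduja and Sangwan \cite{JKS2} constructed an explicit integral basis for a wide class of these fields, from which one reads off when $\sqrt[n]{a}$ has index $1$. It is harder to decide whether some other element has index $1$, since this means solving the index form equation, which has degree $n(n-1)/2$ in $n-1$ unknowns.

Funakura \cite{Fun} studied this problem for $n=4$ in 1984. In 2017, Ga\'al and Remete \cite{GR} computed the index forms for squarefree $a$ and obtained a complete answer for $n=6$ and nearly complete ones for $n=4,8$. Many later papers prove non-monogenity by finding a prime which divides every index (see for instance \cite{BE,ElF,EG,EN}); this applies only to particular degrees or congruence classes. In 2026, Nguyen-Dang \cite{ND} showed for every $n\geq4$ that the squarefree $a$ for which $K$ is monogenic although $A_K\neq\Z[\sqrt[n]{a}]$ have density zero, with a saving of a power of the logarithm. Regarding the minimal index, Hall \cite{Hall} proved that it is unbounded for pure cubic fields, and Smith \cite{Smi} extended this to every degree $n\geq 3$.

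We prove that the exceptional set in the theorem of Nguyen-Dang is \emph{finite} whenever $n$ is not a prime power, and we give an explicit finite set containing it. In these degrees we also determine the minimal index for all large squarefree $a$, and we count monogenic fields whose radicand need not be squarefree. The cases left open, which include the prime degrees, are described in Remark \ref{open}.

Throughout, $n\geq3$ and $K=\Q(\theta)$, where $\theta$ is a root of an irreducible polynomial $x^n-a$ and $a$ is an $n$-th power free integer. We write $v_p$ for the $p$-adic valuation and assume, as in \cite{JKS2}, that
\begin{equation}\label{H}
p\nmid v_p(a)\quad\text{for every prime $p$ dividing both $n$ and $a$.}
\end{equation}
This is automatic for squarefree $a$. For a prime $p\mid n$ put $s_p=v_p(n)$ and $r_p=v_p(a^{p-1}-1)-1$. Let $S$ be the set of primes $p\mid n$ with $r_p\geq1$, and let $g$ be the positive integer composed of the primes of $S$ for which
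\begin{equation}\label{g}
v_p(g)=\sum_{j=1}^{\min\{r_p,s_p\}}\frac{n}{p^j}\qquad(p\in S).
\end{equation}
We need the following discriminant formula (\cite{Gas}, \cite{JKS1}; see \cite[Theorem 1.A]{JKS2}).

\medskip
\noindent\textbf{Theorem 1.A.} \emph{With the above notation,
$\displaystyle |d_K|=\frac{n^n}{g^2}\prod_{q\mid a}q^{\,n-\gcd(n,v_q(a))}$, the product being over the prime divisors of $a$.}

\medskip
In particular $I(\theta)=g$ when $a$ is squarefree. In that case $A_K=\Z[\theta]$ if and only if $S=\emptyset$, that is, if and only if $p^2\nmid a^p-a$ for all primes $p\mid n$.

Our method is to split the discriminant of an element into rational factors and to compare these factors modulo the ramified primes. The idea of such a comparison is due to Ga\'al and Remete \cite{GR}, who found congruences between factors of the index form for $n=4,6,8$ by computer algebra. Gras \cite{Gra} had earlier used congruences for norms in cyclic fields, and the reduction of the whole index form at a totally ramified prime is used in \cite{Hall,ND,Smi}. Here the values of the factors and the congruences between them are obtained in every degree, without computing an index form. The proofs are elementary.

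Let $\zeta$ be a primitive $n$-th root of unity. For $\alpha\in K$ and $i\in\Z/n\Z$, let $\alpha_i$ be the image of $\alpha$ under the embedding $\theta\mapsto\zeta^i\theta$. For a divisor $d>1$ of $n$ set
\[
D_d(\alpha)=\prod_{i\in\Z/n\Z}\ \prod_{\delta}(\alpha_i-\alpha_{i+\delta}),
\]
where $\delta$ runs over the elements of order $d$ in $\Z/n\Z$. The Galois group of $\Q(\theta,\zeta)/\Q$ permutes the subscripts by invertible affine maps, so $D_d(\alpha)\in\Z$ for $\alpha\in A_K$. For a prime $q\mid a$ put $e_q=n/\gcd(n,v_q(a))$; note that $e_q>1$. Define
\[
B_d=\prod_{q\mid a,\ d\mid e_q}q^{\,n/e_q},\qquad
\lambda_d=\begin{cases}p^{\,n/p^{s_p-k+1}}&\text{if $d=p^k$ with $p$ prime and $s_p-k<r_p$,}\\ 1&\text{otherwise.}\end{cases}
\]
Each $\lambda_d$ is coprime to $a$, and the product of all the $\lambda_d$ is $g$. Let $\Phi_d$ denote the $d$-th cyclotomic polynomial and $\varphi$ Euler's function. The next two lemmas are proved in Section 2.

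\begin{lemma}\label{values}
If $A_K=\Z[\alpha]$, then $|D_d(\alpha)|=\Phi_d(1)^n\,\lambda_d^{-2}\,B_d^{\varphi(d)}$ for every divisor $d>1$ of $n$.
\end{lemma}

\begin{lemma}\label{eis}
Let $F=\Q(\xi)$ be a number field of degree $n$, where $\xi$ is a root of a monic polynomial over $\Z$ which is Eisenstein at a prime $q$. Let $\mathcal P$ be a set of unordered pairs of distinct embeddings of $F$ in $\overline{\Q}$ which is stable under $\operatorname{Gal}(\overline{\Q}/\Q)$. For $\alpha=\sum_{k=0}^{n-1}c_k\xi^k\in A_F$ with $c_k\in\Q$, put
\[
P(\alpha)=\prod_{\{\sigma,\tau\}\in\mathcal P}\frac{\sigma\alpha-\tau\alpha}{\sigma\xi-\tau\xi}.
\]
Then $c_1$ and $P(\alpha)$ are $q$-integral rational numbers and $P(\alpha)\equiv c_1^{|\mathcal P|}\pmod q$.
\end{lemma}

We begin with squarefree radicands, for which the results are simplest. The notation $a\mid N\pm1$ means that $a$ divides at least one of $N+1$ and $N-1$.

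\begin{theorem}\label{sqfree}
Suppose that $a$ is squarefree and $K$ is monogenic. Let $p\in S$, and write $r=r_p$, $s=s_p$.
\begin{enumerate}
\item[(i)] If $r<s$, then $a\mid p^{\,n/p^r}\pm1$.
\item[(ii)] If $r\geq s$, then $a\mid p^{\,(\ell-1)n/p^s}\pm1$ for every prime divisor $\ell\neq p$ of $n$.
\item[(iii)] If $r\geq s$ and $n=p^s$, then either $s<p$, or $p=2$ and $r=s\leq3$.
\end{enumerate}
\end{theorem}

Assertion (iii) comes from the classical argument with common index divisors (compare \cite{BE,ElF}) and is included for completeness. The integers $p^{\,n/p^r}\pm1$ and $p^{\,(\ell-1)n/p^s}\pm1$ are positive and less than $2^{n^2}$, because $p^{1/p}<2$ and $\ell\le n/2$. Hence we have the following corollary.

\begin{corollary}\label{hasse}
Suppose that $n$ is different from $4$, from $8$, and from the powers $p^s$ with $p$ an odd prime and $s<p$. Let $a$ be squarefree with $|a|>2^{n^2}$. Then $\Q(\sqrt[n]{a})$ is monogenic if and only if $p^2\nmid a^p-a$ for every prime $p$ dividing $n$.
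\end{corollary}

By a theorem of Gy\H{o}ry \cite{Gyo}, the monogenity of any given field can be decided effectively. So in each of these degrees Hasse's problem for squarefree radicands is reduced to a finite computation.

\begin{example}
Let $a$ be squarefree. If $n=9$, $r_3=1$ and $K$ is monogenic, then $a$ divides $26$ or $28$. No such divisor has $r_3=1$. Thus for $a\not\equiv\pm1\pmod{27}$, the field $\Q(\sqrt[9]{a})$ is monogenic exactly when $a\not\equiv\pm1\pmod 9$.

If $n=10$ and $K$ is monogenic, then $5\in S$ forces $a\mid 25\pm1$ and hence $a=\pm26$, while $2\in S$ forces $a\mid2^{20}\pm1$.
\end{example}

\begin{example}
Exceptional radicands occur in infinitely many degrees. Let $a=-3$ and let $n$ be even. Suppose that $3\nmid n$ and that $3^{p-1}\not\equiv1\pmod{p^2}$ for all odd primes $p\mid n$. Then $g=2^{n/2}$ and $|d_K|=(n/2)^n3^{n-1}$. The element $\omega=(-1+\theta^{n/2})/2$ is a primitive cube root of unity, and $\omega\theta$ is a root of one of the polynomials $x^n\pm3x^{n/2}+3$. These are irreducible with discriminant $\pm(n/2)^n3^{n-1}$. Therefore $A_K=\Z[\omega\theta]\neq\Z[\theta]$. For $n=4,8$ these fields were found to be monogenic in \cite{GR}.
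\end{example}

\begin{remark}\label{open}
We obtain no finiteness result in the cases allowed by Theorem \ref{sqfree}(iii). In particular the conjecture of \cite{GR} on pure quintic fields remains open. Some restriction on $n$ is necessary. For $n=3$ and squarefree $a=c^3+9$, the element $3/(\theta-c)$ is a root of $x^3-c^2x^2-3cx-3$ and has index $1$, although $g=3$. There are infinitely many such $a$ by \cite{Erd}.
\end{remark}

We now allow $a$ to have repeated prime factors. For a divisor $e>1$ of $n$, let $m_e$ be the product of the primes $q$ with $q\mid a$, $q\nmid n$ and $e_q=e$. Call a triple $(d,d',e)$ of divisors of $n$, all greater than $1$, \emph{admissible} if $d\mid d'$ and $\lcm(d,e)=\lcm(d',e)$. For such a triple, $d$ divides $e$ if and only if $d'$ does. For $c\in\{d,d'\}$ put $u_c=\lambda_c^{-2}$ if $c\mid e$, and $u_c=\Phi_c(1)^n\lambda_c^{-2}$ if $c\nmid e$. Define the positive rational number
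\[
R(d,d',e)=\frac{u_d^{\,\varphi(d')/\varphi(d)}}{u_{d'}}\left(\frac{B_d}{B_{d'}}\right)^{\varphi(d')}.
\]
Since $B_{d'}$ divides $B_d$, only primes dividing $n$ occur in its denominator.

\begin{theorem}\label{general}
If $K$ is monogenic, then $R(d,d',e)\equiv\pm1\pmod{m_e}$ for every admissible triple $(d,d',e)$.
\end{theorem}

We call $a$ \emph{regular} if $S=\emptyset$ and $v_q(a)$ is coprime to $n$ for every prime $q\mid a$. The above congruences imply that almost all monogenic fields in the following family have a regular radicand.

\begin{theorem}\label{count}
Fix $n$, not a prime power. Let $\mathcal F$ be the set of $n$-th power free integers $a$ such that $x^n-a$ is irreducible, \eqref{H} holds, and $a\not\equiv1\pmod4$ if $n$ is even. Let $\mathcal E$ be the set of those $a\in\mathcal F$ which are not regular and for which $K$ is monogenic.
\begin{enumerate}
\item[(i)] There are only finitely many $a\in\mathcal E$ for which the numbers $e_q$, $q\mid a$, are totally ordered by divisibility.
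\item[(ii)] For every $\varepsilon>0$, the number of $a\in\mathcal E$ with $|d_K|\leq X$ is $O_{n,\varepsilon}(X^{6/(7n)+\varepsilon})$.
\item[(iii)] The number of monogenic fields $\Q(\sqrt[n]{a})$ with $a\in\mathcal F$ and $|d_K|\leq X$ is $X^{1/(n-1)+o(1)}$ as $X\to\infty$.
\end{enumerate}
\end{theorem}

For comparison, let $\ell$ be the least prime factor of $n$ and $n_0$ the product of its prime factors. The radicands $n_0b^{n/\ell}$, with $b$ squarefree and coprime to $n$, already give $\gg X^{1/(n-n/\ell)}$ fields of the family with $|d_K|\le X$. So the proportion of monogenic fields decreases like a power of $X$.

\begin{example}
Let $n$ be even and not a power of $2$, and let $a\equiv2,3\pmod4$ be cubefree with $x^n-a$ irreducible. Every $e_q$ equals $n$ or $n/2$, and $a$ is regular exactly when $A_K=\Z[\theta]$. By Theorem \ref{count}(i), with finitely many exceptions $K$ is monogenic if and only if $A_K=\Z[\theta]$.
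\end{example}

Our result on the minimal index follows from a statement about arbitrary number fields having a proper subfield other than $\Q$.

\begin{theorem}\label{rigid}
Let $F$ be a number field of degree $n$ with a subfield $M$ such that $1<d=[F:M]<n$. Put $h=(n-1)/\gcd(n-1,d-1)$, and let $T$ be the product of the primes which are totally ramified in $F$. Suppose that $\alpha,\beta\in A_F$ both generate $F$ and that
\[
T>2\max\{I(\alpha),I(\beta)\}^{2h}.
\]
Then $I(\alpha)/I(\beta)$ is the $h$-th power of a rational number.
\end{theorem}

\begin{theorem}\label{minimal}
Let $n$ be composite and let $a$ be squarefree with $|a|>2g^{2n}$. Then the minimal index of $K$ equals $g$, except possibly when $n=p^s$ and $r_p\geq s$. In the latter case it equals $k^{(n-1)/(p-1)}$ for some integer $k$ with $1\leq k\leq p$.
\end{theorem}

Since $g^2$ divides $n^n$, the condition on $a$ is satisfied whenever $|a|>2n^{n^2}$.

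\begin{example}
Ga\'al and Remete \cite[Case 8.2]{GR} conjectured that $\Q(\sqrt[8]{a})$ has minimal index $128$ for squarefree $a\equiv1\pmod{16}$. For large $|a|$, Theorem \ref{minimal} shows that the minimal index is $1$ or $128$. If $a\equiv1\pmod{32}$, the value $1$ is excluded by Theorem \ref{sqfree}(iii). If $a\equiv17\pmod{32}$, the conjecture is thereby reduced for large $|a|$ to non-monogenity, which is quoted in \cite{GR} from a manuscript of Hameed and Nakahara.
\end{example}

\section{Proof of Lemmas \ref{values} and \ref{eis}.}

The following standard fact combines the relation between index and relative discriminant with the formula for the discriminant of a tower (see \cite[Chapter 4]{Nar}).

\medskip
\noindent\textbf{Lemma 2.A.} \emph{Let $M\subseteq F$ be number fields with $[F:M]=d$. Let $\alpha\in A_F$ generate $F$ over $M$, with minimal polynomial $f$ over $M$. Then}
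\[
|N_{F/\Q}(f'(\alpha))|=[A_F:A_M[\alpha]]^2\,\frac{|d_F|}{|d_M|^d}.
\]

Observe that $N_{F/\Q}(f'(\alpha))$ is the product of $\sigma\alpha-\tau\alpha$ over all ordered pairs $(\sigma,\tau)$ of distinct embeddings of $F$ which agree on $M$.

\begin{proof}[Proof of Lemma \ref{values}]
For $k\mid n$ let $K_k=\Q(\theta^{n/k})$. This field has degree $k$ and is generated by a root of $x^k-a$. Write $a=a'b^k$ with $a'$ $k$-th power free. For a prime $p\mid k$ which divides $a$, condition \eqref{H} gives $p\nmid v_p(a')$. For a prime $p\mid k$ which does not divide $a$, we have $b^{k(p-1)}\equiv1\pmod{p^{v_p(k)+1}}$, so $\min\{r_p,v_p(k)\}$ is the same for $a'$ as for $a$. Theorem 1.A applied to $x^k-a'$ (it is also valid in degrees $1$ and $2$) therefore gives
\begin{equation}\label{rd}
|d_{K_k}|^{1/k}=k\prod_{p\in S}p^{-2\sum_{j=1}^{\min\{r_p,v_p(k)\}}p^{-j}}\ \prod_{q\mid a}q^{\,1-\gcd(k,v_q(a))/k}.
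\end{equation}

Let $d>1$ divide $n$ and take $M=K_{n/d}=\Q(\theta^d)$. The embeddings of $K$ with subscripts $i$ and $j$ agree on $M$ exactly when $d(i-j)=0$ in $\Z/n\Z$. Since $A_K=\Z[\alpha]=A_M[\alpha]$, Lemma 2.A and \eqref{rd} show that
\begin{equation}\label{prod}
\prod_{c\mid d,\ c>1}|D_c(\alpha)|=\frac{|d_K|}{|d_M|^d}
=d^n\prod_{p\in S}p^{-2n\sum_jp^{-j}}\ \prod_{q\mid a}q^{\,\gcd(n,dv_q(a))-\gcd(n,v_q(a))},
\end{equation}
where $j$ runs over the range $s_p-v_p(d)<j\leq\min\{r_p,s_p\}$.

We express each of the three factors on the right as a product over the divisors $c>1$ of $d$. The first is $\prod_c\Phi_c(1)^n$. The substitution $j=s_p-k+1$ shows that the second is $\prod_c\lambda_c^{-2}$. The third is $\prod_cB_c^{\varphi(c)}$, because
\[
\gcd(n,dv_q(a))-\gcd(n,v_q(a))=\frac n{e_q}\bigl(\gcd(d,e_q)-1\bigr)=\frac n{e_q}\sum_{c\mid\gcd(d,e_q),\ c>1}\varphi(c).
\]
The lemma now follows from \eqref{prod} by induction on $d$.
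\end{proof}

\begin{proof}[Proof of Lemma \ref{eis}]
Since $\xi$ is a root of a polynomial which is Eisenstein at $q$, its index is coprime to $q$. Hence all the $c_k$ are $q$-integral. Each factor of $P(\alpha)$ is symmetric in $\sigma,\tau$, and the Galois group permutes these factors, so $P(\alpha)\in\Q$. Let $\mathfrak Q$ be a prime ideal above $q$ in the normal closure of $F$. All conjugates of $\xi$ lie in $\mathfrak Q$, and therefore
\[
\frac{\sigma\alpha-\tau\alpha}{\sigma\xi-\tau\xi}
=c_1+\sum_{k=2}^{n-1}c_k\sum_{j=0}^{k-1}(\sigma\xi)^j(\tau\xi)^{k-1-j}\equiv c_1\pmod{\mathfrak Q}.
\]
Multiplying over $\mathcal P$ gives the lemma.
\end{proof}

\section{Proof of Theorems \ref{sqfree}, \ref{general}, \ref{count}, \ref{rigid} and \ref{minimal}.}

\begin{proof}[Proof of Theorem \ref{sqfree}]
Let $A_K=\Z[\alpha]$ and write $\alpha=\sum c_k\theta^k$. For a divisor $d>1$ of $n$, let $P_d$ be the product of $(\alpha_i-\alpha_j)/(\theta_i-\theta_j)$ over the $n\varphi(d)/2$ unordered pairs $\{i,j\}$ for which $i-j$ has order $d$. This set of pairs is Galois stable, and $P_d^2=D_d(\alpha)/D_d(\theta)$. From $\theta_i-\theta_{i+\delta}=\theta_i(1-\zeta^\delta)$ we get $|D_d(\theta)|=\Phi_d(1)^n|a|^{\varphi(d)}$. As $a$ is squarefree, $B_d=|a|$, and Lemma \ref{values} yields
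\begin{equation}\label{Pd}
P_d=\pm\lambda_d^{-1}.
\end{equation}
The polynomial $x^n-a$ is Eisenstein at every prime dividing $a$. So $P_d\equiv c_1^{\,n\varphi(d)/2}\pmod a$ by Lemma \ref{eis}. If $d\mid d'\mid n$, it follows that $P_{d'}\equiv P_d^{\,\varphi(d')/\varphi(d)}\pmod a$. By \eqref{Pd}, this says that
\begin{equation}\label{key}
\lambda_d^{\,\varphi(d')/\varphi(d)}\equiv\pm\lambda_{d'}\pmod a.
\end{equation}

If $r<s$, take $d=p^{s-r}$ and $d'=pd$. Then $\lambda_d=1$ and $\lambda_{d'}=p^{\,n/p^r}$, so \eqref{key} gives (i). If $r\geq s$, take $d=p$ and $d'=p\ell$. Then $\lambda_d=p^{\,n/p^s}$, $\lambda_{d'}=1$ and $\varphi(d')/\varphi(d)=\ell-1$, so \eqref{key} gives (ii).

It remains to prove (iii). There are at most $p$ ring homomorphisms $\Z[\alpha]\to\mathbb F_p$, so $K$ has at most $p$ prime ideals of residue degree $1$ above $p$. Suppose first that $p$ is odd. As $r\geq s$, we have $a=b^{p^s}$ for a $p$-adic unit $b$. Hence $K\otimes\Q_p\cong\prod_{k=0}^s\Q_p(\zeta_{p^k})$, where $\zeta_{p^k}$ is a primitive $p^k$-th root of unity. All these factors have residue degree $1$, and thus $s+1\leq p$.

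Now let $p=2$, so that $s\geq2$. Then $a=b^{2^{s-1}}$ for some $b\in\Z_2$ with $b\equiv1\pmod{2^{r-s+2}}$, and
\[
x^{2^s}-a=(x^2-b)\prod_{k=1}^{s-1}\bigl(x^{2^k}+b^{2^{k-1}}\bigr).
\]
Each of the last $s-1$ factors becomes Eisenstein when $x$ is replaced by $x+1$. Hence $s-1\leq2$. If $r>s$, then $x^2-b$ splits over $\Q_2$, and there are $s+1\geq3$ prime ideals of residue degree $1$ above $2$, which is impossible. So $r=s\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $A_K=\Z[\alpha]$ and write $D_c=D_c(\alpha)$. Let $q$ be a prime dividing $m_e$, and let $\mathfrak Q$ be a prime ideal above $q$ in $L=\Q(\theta,\zeta)$. Since $q\nmid n$, the prime $q$ is unramified in $\Q(\zeta)$ and is tamely ramified in $L$ with ramification index $e_q=e$. The inertia group of $\mathfrak Q$ fixes $\zeta$. It therefore consists of the automorphisms $\tau_\delta:\theta\mapsto\zeta^\delta\theta$, where $\delta$ runs over the subgroup $H$ of order $e$ in $\Z/n\Z$. Note that $\tau_\delta\alpha_i=\alpha_{i+\delta}$.

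Consider first the case in which $d$ and $d'$ do not divide $e$. The residue of $\alpha_i$ modulo $\mathfrak Q$ depends only on the class of $i$ modulo $H$. Put $t=\lcm(d,e)/e=\lcm(d',e)/e$. For $c\in\{d,d'\}$, reduction modulo $H$ sends the elements of order $c$ in $\Z/n\Z$ to elements of order $t$ in the quotient group. The group $(\Z/n\Z)^\times$ acts transitively on both sets and commutes with this map. So the map is onto and all its fibres have $\varphi(c)/\varphi(t)$ elements. Consequently
\[
D_c\equiv y^{\varphi(c)/\varphi(t)}\pmod{\mathfrak Q},\qquad y=\prod_{i\in\Z/n\Z}\prod_\delta(\alpha_i-\alpha_{i+\delta}),
\]
where $\delta$ now runs over representatives of the classes of order $t$ modulo $H$. By Lemma \ref{values}, $q$ divides neither $D_d$ nor $D_{d'}$. Hence
\begin{equation}\label{case1}
D_d^{\,\varphi(d')/\varphi(d)}\big/D_{d'}\equiv1\pmod q.
\end{equation}

Consider next the case in which $d$ and $d'$ divide $e$. Let $\Pi$ be a uniformizer of the completion $L_{\mathfrak Q}$. Since the ramification is tame, $\chi(\delta)=\tau_\delta\Pi/\Pi \bmod\Pi$ defines an isomorphism from $H$ onto the group of $e$-th roots of unity in the residue field. Write $\alpha_i=w_i+x_i\Pi$, where $w_i$ and $x_i$ are integers of $L_{\mathfrak Q}$ and $w_i$ lies in the maximal unramified subfield. For $\delta\in H$ we have
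\[
\frac{\alpha_i-\alpha_{i+\delta}}{\Pi}\equiv x_i\bigl(1-\chi(\delta)\bigr)\pmod\Pi.
\]
Let $c\in\{d,d'\}$. Multiplying over all $i$ and all $\delta$ of order $c$, we obtain
\[
\frac{D_c}{\Phi_c(1)^n\,\Pi^{\,n\varphi(c)}}\equiv\Bigl(\prod_ix_i\Bigr)^{\varphi(c)}\pmod\Pi.
\]
The left side is a unit, because $v_q(D_c)=n\varphi(c)/e$ by Lemma \ref{values}. Hence
\begin{equation}\label{case2}
\left(\frac{D_d}{\Phi_d(1)^n}\right)^{\varphi(d')/\varphi(d)}\left(\frac{D_{d'}}{\Phi_{d'}(1)^n}\right)^{-1}\equiv1\pmod q.
\end{equation}

In the respective cases, Lemma \ref{values} shows that the left side of \eqref{case1} or \eqref{case2} equals $\pm R(d,d',e)$, with a sign independent of $q$. Since $m_e$ is squarefree, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Implied constants may depend on $n$ and $\varepsilon$. We divide $\mathcal E$ into finitely many parts by fixing $v_p(a)$ and $\min\{r_p,s_p\}$ for all primes $p\mid n$, together with the set
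\[
E=\{e:\ e\mid n,\ 1<e<n,\ m_e>1\}.
\]
Within one part all the $\lambda_d$ are fixed. For an admissible triple $(d,d',e)$, the quotient $B_d/B_{d'}$ involves only primes $q$ with $d\mid e_q$ and $e_q\neq n$. So $R=R(d,d',e)$ depends only on the numbers $m_f$ with $f\in E$ and $d\mid f$. If $R\neq1$, Theorem \ref{general} shows that $m_e$ divides the numerator of the nonzero number $R^2-1$. Once these $m_f$ are given, there are therefore only finitely many possibilities for $m_e$. If $|d_K|\leq X$, this numerator is bounded by a fixed power of $X$, and the divisor bound leaves $O(X^\varepsilon)$ possibilities. In this situation we say that $m_e$ is \emph{controlled} by these $m_f$. We use this in three ways.

\smallskip
(a) \emph{If $e,e'\in E$ and neither divides the other, then $m_e$ is controlled by the $m_f$ with $f\in E$ and $e'\mid f$.} Indeed, the triple $(e',\lcm(e,e'),e)$ is admissible. Every prime factor of $m_{e'}$ occurs in the numerator of the corresponding $R$, so $R\neq1$.

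\smallskip
(b) \emph{If $e\in E$, then $m_e$ is controlled by the $m_f$ with $f\in E$ and $f\nmid e$.} Since $1<e<n$ and $n$ is not a prime power, there are distinct primes $p\mid n/e$ and $\ell\mid e$. Put $d=p^{s_p}$ and $d'=d\ell$. Then $(d,d',e)$ is admissible and $d\nmid e$, so no multiple $f$ of $d$ divides $e$. We have $u_{d'}=1$, while $u_d=p^n$ if $p\notin S$ and $u_d=p^{\,n-2n/p}$ if $p\in S$. The definition of $\mathcal F$ ensures that $2\notin S$. Thus $u_d>1$, and so $R>1$.

\smallskip
(c) \emph{The number $m_n$ is controlled by the $m_f$ with $f\in E$.} For every divisor $d>1$ of $n$ the triple $(d,n,n)$ is admissible. As $\lambda_n=1$, we have
\[
R(d,n,n)=\lambda_d^{-2\varphi(n)/\varphi(d)}(B_d/B_n)^{\varphi(n)}.
\]
The integers $\lambda_d$ and $B_d/B_n$ are coprime. If $R(d,n,n)$ were $1$ for every $d$, then every $\lambda_d$ would be $1$ and every $B_d$ would equal $B_n$. This would mean that $S=\emptyset$ and that every $e_q$ equals $n$, whereas $a$ is not regular.

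\smallskip
We now choose the numbers $m_e$, $e\in E$, successively. At each stage let $E_0$ be the set of those $e\in E$ for which $m_e$ has not yet been chosen, ordered by divisibility. If $E_0$ has a single maximal element $e$, then every element of $E_0$ divides $e$. By (b), $m_e$ is controlled by numbers already chosen, and we choose it next. Otherwise $E_0$ has two distinct maximal elements $e,e'$. By (a), each of $m_e,m_{e'}$ is controlled by the other together with numbers already chosen, and we choose this pair next. When $E_0$ is empty we choose $m_n$, using (c). Finally, the numbers $m_e$ determine the prime divisors of $a$. This leaves finitely many possibilities for $a$, and $O(X^\varepsilon)$ of them if $|d_K|\leq X$.

If $E$ is totally ordered by divisibility, no pair ever arises. Every step then has finitely many outcomes, which proves (i).

To prove (ii), we also fix powers $Y_e$ of $2$ with $Y_e\leq m_e<2Y_e$ for $e\in E$. By Theorem 1.A,
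\begin{equation}\label{size}
\prod_{e\in E}Y_e^{\,n-n/e}\leq X,
\end{equation}
so this can be done in $O(X^\varepsilon)$ ways. When a pair $e,e'$ arises, we choose first the member with the shorter range. Thus the pair can be chosen in $O(X^\varepsilon\min\{Y_e,Y_{e'}\})$ ways. Since $e$ and $e'$ are distinct and greater than $1$, we have $(n-n/e)+(n-n/e')\geq7n/6$. Hence
\[
\min\{Y_e,Y_{e'}\}\leq\bigl(Y_e^{\,n-n/e}\,Y_{e'}^{\,n-n/e'}\bigr)^{6/(7n)}.
\]
The pairs are disjoint, and each of the remaining steps has $O(X^\varepsilon)$ outcomes. The number of steps is bounded in terms of $n$ and $\varepsilon$ is arbitrary, so (ii) follows from \eqref{size}.

For regular $a$, Theorem 1.A gives $|d_K|=n^n\bigl(\prod_{q\mid a}q\bigr)^{n-1}$. So there are $O(X^{1/(n-1)+\varepsilon})$ regular $a$ with $|d_K|\leq X$. As $6/(7n)<1/(n-1)$, the upper bound in (iii) follows from (ii). For the lower bound, let $a$ run over the positive squarefree integers divisible by every prime factor of $n$. These belong to $\mathcal F$ and satisfy $A_K=\Z[\theta]$. Their fields have distinct absolute discriminants $n^na^{n-1}$, and $\gg X^{1/(n-1)}$ of these are at most $X$.
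\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By the Chinese remainder theorem there is $\xi\in A_F$ having valuation $1$ at the prime ideal above each prime $q\mid T$. Since $T>1$, we have $F=\Q(\xi)$, and the minimal polynomial of $\xi$ is Eisenstein at every $q\mid T$. We apply Lemma \ref{eis} to two sets of pairs of embeddings. The first consists of all $n(n-1)/2$ pairs, and the second of the $n(d-1)/2$ pairs which agree on $M$. Denote the corresponding products by $P$ and $P'$.

For $\gamma\in A_F$ generating $F$, put $J(\gamma)=[A_F:A_M[\gamma]]$; this is a divisor of $I(\gamma)$. Lemma 2.A, applied over $\Q$ and over $M$, gives
\begin{equation}\label{IJ}
P(\gamma)=\pm I(\gamma)/I(\xi),\qquad P'(\gamma)=\pm J(\gamma)/J(\xi).
\end{equation}
Let $h'=(d-1)/\gcd(n-1,d-1)$. Then $h'<h$, $\gcd(h,h')=1$ and $(d-1)h=(n-1)h'$. Lemma \ref{eis} shows that $P'(\gamma)^h\equiv P(\gamma)^{h'}\pmod T$, and hence
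\[
P'(\alpha)^hP(\beta)^{h'}\equiv P'(\beta)^hP(\alpha)^{h'}\pmod T.
\]
Multiplying by $J(\xi)^hI(\xi)^{h'}$ and using \eqref{IJ}, we obtain
\[
J(\alpha)^hI(\beta)^{h'}\equiv\pm J(\beta)^hI(\alpha)^{h'}\pmod T.
\]
By hypothesis, the positive integers $J(\alpha)^hI(\beta)^{h'}$ and $J(\beta)^hI(\alpha)^{h'}$ are less than $T/2$. They are therefore equal, and
\[
\bigl(I(\alpha)/I(\beta)\bigr)^{h'}=\bigl(J(\alpha)/J(\beta)\bigr)^h.
\]
Since $h$ and $h'$ are coprime, $I(\alpha)/I(\beta)$ is an $h$-th power in $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $\ell$ be the least prime factor of $n$. We use Theorem \ref{rigid} with $F=K$, $M=\Q(\theta^\ell)$ and $d=\ell$. Here $(n-1)/(\ell-1)\leq h<n$. Every prime dividing $a$ is totally ramified in $K$, so $T\geq|a|$. Let $\alpha$ have minimal index. Since $I(\alpha)\leq I(\theta)=g$ and $T>2g^{2h}$, the quotient $I(\alpha)/g$ is an $h$-th power.

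Suppose that $I(\alpha)<g$. Then some prime $p$ occurs in this quotient with exponent at most $-h$, so $v_p(g)\geq h$. Writing $t=\min\{r_p,s_p\}$ and using \eqref{g}, we get
\[
\frac{n-1}{\ell-1}\leq h\leq v_p(g)=\frac{n-n/p^t}{p-1}.
\]
As $p\geq\ell$ and $p^t\mid n$, this forces $n=p^t$; that is, $n=p^s$ and $r_p\geq s$. This proves the first assertion.

Finally, if $n=p^s$ and $r_p\geq s$, then $h=(n-1)/(p-1)$ and $g=p^h$. So the integer $I(\alpha)$ is an $h$-th power not exceeding $p^h$, which proves the second assertion.
\end{proof}

\end{document}
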